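\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)},leftmargin=*}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\KK}{\mathbf K}
\newcommand{\kk}{\mathbf k}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
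\newcommand{\cZ}{\mathcal Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\dd}{\mathrm{d}}

\title[Forms of Danielewski surfaces and Koras-Russell threefolds]{Forms of Danielewski surfaces and of Koras-Russell threefolds of all three kinds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the separable forms of all Koras-Russell threefolds over every infinite field $\kk$, in any characteristic. The threefolds of the first and second kind have exactly one form. A threefold of the third kind has a form if and only if it is isomorphic to its Galois conjugates, and its forms are then parametrised by $\kk^*/(\kk^*)^n$ for an explicit integer $n$. In particular, a complex Koras-Russell threefold has zero, one or two real forms, and all three cases occur. We also classify the separable forms of the surfaces $xy=p(z)$ over every field.
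\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\kk$ be a field, with separable closure $\KK$ and Galois group $\Gamma=\Gal(\KK/\kk)$. A \emph{$\kk$-form} of a $\KK$-variety $X$ is a $\kk$-variety that becomes isomorphic to $X$ over $\KK$. When $\kk=\R$, one speaks of a \emph{real form}. One would like to decide whether $X$ has a form, and then to list its forms up to isomorphism. The affine line and the affine plane have only the obvious one \cite{Kam}.

Blanc, Bot and Poloni \cite{BBP} solved this problem over $\R$ for two families of varieties that resemble the plane and the three-space. Their Theorem~A counts the real forms of the Danielewski surfaces $D_p=\{xy=p(z)\}$. Their Theorem~B says that a Koras-Russell threefold of the first kind has a unique real form. In this article, we remove the restriction to the first kind and we replace $\R$ by fields of any characteristic.

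For the surfaces, the method of \cite{Kam,BBP} adapts readily, and gives an answer that does not depend on the field.

\begin{mytheorem}\label{ThmA}
Let $\kk$ be a field and let $p\in\KK[z]$ be of degree at least $2$. Every $\kk$-form of $D_p$ is isomorphic to a surface of $\A^3_\kk$ that is equivalent to $D_p$ under the affine group $\Aff_3(\KK)$. Two such surfaces are isomorphic if and only if they are equivalent under $\Aff_3(\kk)$.

If $\deg(p)\ge3$, the $\kk$-forms of $D_p$ are thus the surfaces
\[N(x,y)=q(z),\]
where $N\in\kk[x,y]$ is a quadratic form of nonzero discriminant and $q\in\kk[z]$ is equal to $\lambda p(\alpha z+\beta)$ for some $\lambda,\alpha\in\KK^*$, $\beta\in\KK$. The pairs $(N,q)$ and $(N',q')$ give isomorphic surfaces if and only if $N'=\lambda N\circ g$ and $q'=\lambda q(\alpha z+\beta)$ for some $g\in\GL_2(\kk)$, $\lambda,\alpha\in\kk^*$, $\beta\in\kk$.
\end{mytheorem}

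Our main result is in dimension three. Koras and Russell \cite[Theorem~4.1]{KR} constructed all smooth contractible complex affine threefolds with a hyperbolic $\C^*$-action whose quotient is that of the tangent representation at the unique fixed point. Apart from $\A^3_\C$, which we exclude, these are hypersurfaces
\[X_F=\{t^\ell=F(x,y,z^k)\}\subset\A^4,\]
where $F$ satisfies conditions that make sense over any field (Definition~\ref{Def:KR}). Kaliman and Makar-Limanov \cite{KML} divided them into three kinds. The \emph{first} and \emph{second kind} are given by
\begin{align}
x^dy+z^k+x+t^\ell&=0, && d\ge2,\ 2\le k<\ell,\ \gcd(k,\ell)=1,\tag{I}\label{I}\\
(x^d+z^k)^ey+x+t^\ell&=0, && d,k,\ell\ge2,\ e\ge1,\ \gcd(k,d\ell)=1.\tag{II}\label{II}
\end{align}
The others, of the \emph{third kind}, are \emph{rigid}, that is, they have no nontrivial action of the additive group. Unlike the first two kinds, they vary in continuous families.

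\begin{mytheorem}\label{ThmB}
Let $\kk$ be a field and let $X$ be a Koras-Russell threefold over $\KK$. Exactly one of the following holds.
\begin{enumerate}
\item $X$ is isomorphic to a hypersurface \eqref{I}. If $\kk$ is infinite, or finite with more than $(d+1)k$ elements, then $X$ has exactly one $\kk$-form up to isomorphism.
\item $X$ is isomorphic to a hypersurface \eqref{II}. It has exactly one $\kk$-form up to isomorphism.
\item $X$ is rigid, and $\Aut(X)\simeq\KK^*\times\mu_n$ for an integer $n\ge1$ invertible in $\kk$. It has a $\kk$-form if and only if it is isomorphic to its conjugate ${}^\gamma X$ for every $\gamma\in\Gamma$. The isomorphism classes of $\kk$-forms are then in bijection with $\kk^*/(\kk^*)^n$.
\end{enumerate}
\end{mytheorem}

In the third case, Proposition~\ref{Prop:third} computes $n$ from the monomials of the equation, and describes all forms as hypersurfaces of $\A^4_\kk$. Over $\R$, we obtain the following.

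\begin{mycorollary}\label{CorC}
The number $i$ of isomorphism classes of real forms of a complex Koras-Russell threefold $X$ is given by the table below. Every case occurs for a smooth contractible $X$.
\[\begin{array}{|c|l|l|}
\hline
i&\text{Kind}&\text{Conditions}\\ \hline
0&\text{third}&X\not\simeq\overline X\\ \hline
1&\text{first or second}&\text{none}\\ \hline
1&\text{third}&X\simeq\overline X,\ n\text{ odd}\\ \hline
2&\text{third}&X\simeq\overline X,\ n\text{ even}\\ \hline
\end{array}\]
\end{mycorollary}

Both existence and uniqueness in \cite[Theorem~B]{BBP} therefore fail for general Koras-Russell threefolds. For instance, the equations $t^3=z^2+x\pm x^3y^2$ define nonisomorphic real forms of the same threefold (Example~\ref{Ex:h}).

Over $\C$, the automorphism groups were computed in \cite{DMP,MJ} for the first kind and in \cite{Pe} for the second. These results and those of \cite{KML} are in characteristic zero. We give in Section~\ref{Sec:Ga} a short proof of the division into three kinds that works in every characteristic, and we determine the automorphisms and the forms in Section~\ref{Sec:Forms}. For the first kind, we follow \cite{BBP} in filtering the automorphism group by congruence subgroups. Their Proposition on automorphisms of $\A^3$ fixing a coordinate is replaced by a theorem of Ghosh and Gupta \cite{GG}. The lifting theorem of \cite{EMV}, on which they also rely, fails in positive characteristic, and we prove a substitute in Lemma~\ref{Lem:lift}.

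For each threefold of the first kind, Theorem~\ref{ThmB} leaves finitely many finite fields undecided. We do not consider inseparable forms, and we prove nothing new on the forms of $\A^3$ itself.

\section{Notation and reminders}

The symbols $\kk,\KK,\Gamma$ keep their meaning throughout. Note that $\KK$ is infinite. We view automorphisms of affine varieties as automorphisms of their coordinate rings.

\subsection{Variables}
An element $v\in S[x,u]$ is a \emph{variable} over the ring $S$ if $S[x,u]=S[v,w]$ for some $w$. The following consequences of the Jung--van der Kulk theorem are classical, and hold over every field (see for instance \cite{Di}).

\begin{lemma}\label{Lem:var}
Let $L$ be a field and suppose that $L[x,u]=L[v,w]$.
\begin{enumerate}
\item One of the total degrees of $v$ and $w$ divides the other.
\item Suppose that $r=\deg_x(v)$ and $s=\deg_u(v)$ are positive. Then every monomial $x^iu^j$ of $v$ satisfies $i/r+j/s\le1$. One of $r,s$ divides the other, and the terms for which equality holds add up to
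\[\lambda(x+\mu u^{s/r})^r\quad\text{or}\quad\lambda(x^{r/s}+\mu u)^s,\qquad\lambda,\mu\in L^*.\]
\end{enumerate}
In particular, if $\deg_x(v)\ge1$, the leading coefficient of $v$ in $x$ belongs to $L^*$.
\end{lemma}

\begin{lemma}\label{Lem:cusp}
Let $k,\ell\ge2$ be coprime. Every automorphism of $\KK[z,t]$ that preserves the ideal $(z^k+t^\ell)$ sends $(z,t)$ to $(\lambda^\ell z,\lambda^kt)$ for some $\lambda\in\KK^*$.
\end{lemma}
\begin{proof}
Assume $k<\ell$, and let $z',t'$ be the images of $z,t$. Then $z'^k+t'^\ell\in\KK^*(z^k+t^\ell)$. Lemma~\ref{Lem:var}(1) gives $k\deg(z')\ne\ell\deg(t')$, so $\deg(t')=1$ and $k\deg(z')<\ell$. The origin is fixed, being the only singular point of the curve. Comparing the terms of degree $\ell$, we find $t'=\beta t$. Hence $z'=\alpha z$ with $\alpha^k=\beta^\ell$.
\end{proof}

\subsection{Galois cohomology and forms}
All actions of $\Gamma$ and all cocycles are continuous, and we write $H^1(G)=H^1(\Gamma,G)$. We use the following facts from \cite{Se}. The $\kk$-forms of an affine variety $X$ correspond to the semilinear actions of $\Gamma$ on $\KK[X]$. Once a form is fixed, their isomorphism classes correspond to the elements of $H^1(\Aut(X))$. By Hilbert's Theorem~90, $H^1(\KK^*)$ is trivial, and so is $H^1(V)$ for any $\KK$-vector space $V$ with a semilinear action. If $G'$ is a $\Gamma$-stable normal subgroup of $G$ and $H^1(G/G')$ is trivial, then $H^1(G')\to H^1(G)$ is surjective.

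\begin{lemma}\label{Lem:add}
Let $V=\bigoplus_{i>0}V_i$, where each $V_i$ is a $\KK$-vector space with a semilinear action of $\Gamma$. Let $W\subset V$ be an additive subgroup that is stable under $\Gamma$ and under the action $\lambda\cdot v=\sum\lambda^iv_i$ of $\KK^*$. Then $H^1(W)$ is trivial.
\end{lemma}
\begin{proof}
Let $\pi(i)$ be the largest power of the characteristic dividing $i$, with $\pi(i)=1$ in characteristic zero. The rule $\alpha*v=\sum\alpha^{\pi(i)}v_i$ defines a structure of $\KK$-vector space on $V$ for which $\Gamma$ acts semilinearly. It suffices to show that $W$ is a subspace for this structure.

Take $v\in W$ and $N\ge1$ with $v_i=0$ for $i>N$. Let $i_1,\dots,i_s$ be the integers between $1$ and $N$ that are nonzero in $\KK$. The map
\[\A^s\to\A^s,\qquad(\lambda_1,\dots,\lambda_s)\mapsto\Big(\sum_j\lambda_j^{i_1},\dots,\sum_j\lambda_j^{i_s}\Big)\]
has nonzero Jacobian determinant. As $\KK$ is separably closed, the image of $(\KK^*)^s$ contains all $\KK$-points of a dense open subset. Every point of $\KK^s$ is therefore a difference of two points of this image. Applying this to $(\alpha,\dots,\alpha)$ gives $\alpha*v=\sum_j\lambda_j\cdot v-\sum_j\lambda_j'\cdot v\in W$.
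\end{proof}

\subsection{Exponential maps}
An action of the additive group on an affine $\KK$-domain $B$ is given by its comorphism $\varphi\colon B\to B[U]$, called an \emph{exponential map}. Suppose that $\varphi$ is nontrivial, with ring of invariants $A$. A \emph{local slice} is an element $\sigma\in B\setminus A$ for which $\deg_U\varphi(\sigma)$ is minimal. If $B$ is $\Z$-graded, we call $\varphi$ \emph{homogeneous} if it preserves degrees when $U$ is given a suitable rational degree. In that case, $A$ is graded and there is a homogeneous local slice. We use the following results, see \cite{DHM} and \cite[\S2]{Cr}.
\begin{enumerate}[label=\rm(E\arabic*)]
\item The ring $A$ is algebraically closed in $B$, and contains all factors of its nonzero elements.
\item\label{E2} If $\sigma$ is a local slice and $h$ is the leading coefficient of $\varphi(\sigma)$, then $h\in A$ and $B_h=A_h[\sigma]$ is a polynomial ring over $A_h$.
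\item\label{E3} Let $\deg$ be a $\Z$-valued degree function on $B$. Suppose that $B$ has finitely many generators such that each $g\in B$ is a linear combination of monomials in them of degree at most $\deg(g)$. Then $\gr(B)$ has a nontrivial homogeneous exponential map that fixes the top parts of all elements of $A$. This applies in particular when $B=\gr(B)$ is graded.
\end{enumerate}

In characteristic zero, the next lemma is due to Flenner--Zaidenberg and Arzhantsev--Gaifullin \cite{FZ,AG}. We replace the derivations in their argument by higher derivations.

\begin{lemma}\label{Lem:torus}
Let $B$ be a rigid $\Z$-graded affine $\KK$-domain. The action of $\KK^*$ associated with any other $\Z$-grading of $B$ preserves the graded pieces of the first one.
\end{lemma}
\begin{proof}
For $i\ge0$, let $D_i$ be the operator that acts by $\binom ji$ on the $j$-th piece of the second grading. Then $\sum D_iU^i\colon B\to B[[U]]$ is the comorphism $B\to B[T^{\pm1}]$ of the second action, followed by the injective substitution $T=1+U$. It thus suffices to show that the $D_i$ preserve the first grading, to which all degrees now refer.

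Choose homogeneous generators $g_1,\dots,g_s$ of $B$, and suppose that $\deg D_i(g_j)>\deg(g_j)$ for some $i,j$. For each $g\in B$, the $D_i(g)$ span a finite-dimensional space. Hence
\[\delta=\max_{i\ge1,\,j}\frac{\deg D_i(g_j)-\deg(g_j)}{i}\]
exists and is positive. For $g$ homogeneous, we have $\deg D_i(g)\le\deg(g)+i\delta$. Let $\bar D_i(g)$ be the component of $D_i(g)$ of degree $\deg(g)+i\delta$, which is zero for large $i$. Extending linearly, we get a ring homomorphism $\sum\bar D_iU^i\colon B\to B[U]$ different from the inclusion. The operator $D_iD_j-\binom{i+j}{i}D_{i+j}$ is an integral combination of the $D_h$ with $h<i+j$. As $\delta>0$, this gives $\bar D_i\bar D_j=\binom{i+j}{i}\bar D_{i+j}$. So we have a nontrivial exponential map, a contradiction.

Therefore the $D_i$ do not raise degrees. The same argument for the opposite grading shows that they do not lower them.
\end{proof}

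\section{The surfaces $D_p$}

Let $p\in\KK[z]$ be of degree at least $2$, and let $V\subset\KK[D_p]$ be the span of $1,x,y,z$. Denote by $\cA$ and $\cB$ the stabilisers of $V$ and of $\KK[x]$ in $G=\Aut(D_p)$. We recall the following from \cite[Theorems~3.2 and~3.6, Remark~3.7]{BBP}; see also \cite[Theorem~5.4.5]{BD}.
\begin{enumerate}[label=\rm(D\arabic*)]
\item\label{D1} $D_p\simeq D_q$ if and only if $q=\lambda p(\alpha z+\beta)$ with $\lambda,\alpha\in\KK^*$, $\beta\in\KK$.
\item\label{D2} $G$ is the free product of $\cA$ and $\cB$ amalgamated over $\cA\cap\cB$.
\item\label{D3} The elements of $\cB$ satisfy $x\mapsto\alpha x$, $z\mapsto\beta z+g(x)$. Those with $x\mapsto x$, $z\mapsto z+xr(x)$ form a subgroup $\cU\simeq\KK[x]$, and $\cB=\cU\cdot(\cA\cap\cB)$. The subgroup $\cU_0=\cU\cap\cA$ is given by $r\in\KK$ if $\deg(p)=2$, and is trivial otherwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
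Consider the graph with vertices $g(V)$ and $g(\KK[x])$, joined by an edge, for $g\in G$. By \ref{D2}, it is a tree. Let $Y$ be a $\kk$-form of $D_p$, given by a semilinear action of $\Gamma$. By \ref{D1}, each $\gamma\in\Gamma$ acts as the composition of an element of $G$ with a semilinear automorphism $(x,y,z)\mapsto(x,\lambda y,\alpha z+\beta)$. Hence $\Gamma$ acts on the tree, preserving the two types of vertices. Its orbits are finite, so its fixed vertices form a nonempty subtree.

Suppose that $\Gamma$ fixes a vertex of the second type. After conjugation, this vertex is $\KK[x]$. By \ref{D3}, its neighbours form a torsor under $\cU/\cU_0$. If $\gamma$ acts by $x\mapsto\alpha x$, $z\mapsto\beta z+g(x)$, then it acts on $\cU$ by $r\mapsto\alpha\beta^{-1}\cdot{}^\gamma r(\alpha x)$, which is semilinear. Since $H^1(\cU/\cU_0)$ is trivial, some neighbour is fixed. Since $H^1(\cU_0)$ is trivial, $\cU^\Gamma$ acts transitively on the fixed neighbours.

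It follows that fixed vertices of the first type exist, and form a single orbit under $G^\Gamma=\Aut_\kk(Y)$. Such a vertex descends to a subspace of $\kk[Y]$. It amounts to an embedding $Y\hookrightarrow\A^3_\kk$, up to $\Aff_3(\kk)$, whose image is equivalent to $D_p$ under $\Aff_3(\KK)$. This proves the first part.

Suppose now that $\deg(p)\ge3$, and let $P\in\kk[x,y,z]$ be an equation of the image. Over $\KK$, we have $P=l_1l_2-\lambda p(l_3)$ for affine coordinates $l_1,l_2,l_3$. The top homogeneous part of $P$ determines the line spanned by the linear part of $l_3$, so this line is defined over $\kk$. We may thus assume that $P=l_1l_2-q(z)$. This decomposition is unique, because $l_1l_2-s(z)$ is irreducible for every nonzero $s\in\KK[z]$. Hence $q$, $l_1l_2$ and the plane $\KK l_1+\KK l_2$ are defined over $\kk$. Taking a basis of this plane over $\kk$ as coordinates $x,y$ gives $P=N(x,y)-q(z)$.

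The same uniqueness shows that an affine equivalence between two such surfaces is of the form $(g(x,y),\alpha z+\beta)$ with $g$ linear, and multiplies $N$ and $q$ by the same constant. The converse statements are clear.
\end{proof}

\section{Additive group actions on Koras-Russell threefolds}\label{Sec:Ga}

\subsection{Equations and gradings}

\begin{definition}\label{Def:KR}
Let $a,b,c\ge1$ and $k,\ell\ge2$ be integers with $\gcd(k,b\ell)=\gcd(\ell,c)=1$. Let $F\in\KK[x,y,u]$ satisfy the following.
\begin{enumerate}[label=\rm(K\arabic*)]
\item\label{K1} $F$ is homogeneous of degree $c$ when $x,y,u$ have weights $c,-a,b$.
\item\label{K2} $F$ is a variable over $\KK[y]$.
\item\label{K3} $F\equiv x\pmod y$ and $r=\deg_x(F)\ge2$.
\end{enumerate}
We call $X_F=\{t^\ell=F(x,y,z^k)\}\subset\A^4_\KK$ a \emph{Koras-Russell threefold}.
\end{definition}

\begin{remark}\label{Rem:classical}
We do not need to assume that $X_F$ is smooth. Let us check that the definition includes the complex threefolds of \cite[Theorem~4.1]{KR} other than $\A^3_\C$. These start from a curve $\{f(x,u)=0\}\simeq\A^1_\C$ that meets $\{u=0\}$ transversally in $r\ge2$ points, one of them the origin, and such that
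\[s^{-c'}f(s^{c'}x,s^{b'}u)=F_0(x,s^{a'},u)\]
for a polynomial $F_0$ and pairwise coprime $a',b',c'\ge1$. The threefold is $t^\ell=F_0(x,y^\alpha,z^k)$, where $\alpha\ge1$ and $k,\ell\ge2$ are pairwise coprime, and prime to $a',b',c'$ respectively.

The polynomial $F=F_0(x,y^\alpha,u)$ satisfies \ref{K1} with $(a,b,c)=(a',\alpha b',\alpha c')$. By transversality, $F(x,0,u)\in\C^*x+\C[u]$, and taking it as the new coordinate $x$ gives \ref{K3}. Over every residue field of $\C[y]$, the curve $F=0$ is geometrically a line, so $F$ is a variable over this field by the Abhyankar--Moh--Suzuki theorem. This implies \ref{K2}, by \cite[Theorem~3.2]{BhD}.
\end{remark}

From now on, we write $B=\KK[X_F]$ and $u=z^k$. The equation of $X_F$ is monic in $t$ and irreducible modulo $y$, so $B$ is a domain. We grade it by
\begin{equation}\label{grading}
\deg(x,y,z,t)=(ck\ell,\,-ak\ell,\,b\ell,\,ck).
\end{equation}
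The pieces of degree divisible by $\ell$ add up to the polynomial ring $\KK[x,y,z]$, and those of degree divisible by $k\ell$ add up to $\KK[x,y,u]$. A unit of $B$ is homogeneous and is constant in $B/yB=\KK[z,t]$. It thus has degree $0$, whence $B^*=\KK^*$. By Lemma~\ref{Lem:var} over $\KK(y)$, the leading term of $F$ in $x$ is
\begin{equation}\label{lead}
\lambda_0y^mx^r,\qquad\lambda_0\in\KK^*,\quad m=c(r-1)/a\ge1.
\end{equation}

The roles of $z$ and $t$ can be exchanged.

\begin{lemma}\label{Lem:sym}
There is a homogeneous $x'\in B$ such that
\[B=\KK[x',y,z,t]/(z^k-F'(x',y,t^\ell)),\]
where $F'$ satisfies \ref{K1}--\ref{K3} with $b$ and $c$ exchanged and with the same $r$.
\end{lemma}
\begin{proof}
Put $S=\KK[y,F]$ and write $\KK[x,y,u]=S[g]$. The action of $\KK^*$ preserves $S$, so it sends $g$ into $\KK^*g+S$. Hence the homogeneous components of $g$ lie in $\KK g+S$, and one of them, say $x'$, generates $\KK[x,y,u]$ over $S$. Modulo $y$, we have $x'\in\KK^*u+\KK[x]$. After subtracting a homogeneous polynomial in $F$ and rescaling, we get $x'\equiv u\pmod y$. Define $F'$ by $u=F'(x',y,F)$. It is a homogeneous variable over $\KK[y]$, congruent to $x'$ modulo $y$. By Lemma~\ref{Lem:var}, both $r$ and $\deg_{x'}(F')$ equal the dimension of $\KK(y)[x,u]/(u,F)$ over $\KK(y)$.
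\end{proof}

\subsection{The three kinds}
The divisibility argument in the next proof is of the type used in \cite{DFM} in characteristic zero.

\begin{lemma}\label{Lem:key}
Let $P\in\KK[x,y,u]$ satisfy \ref{K1} and $\deg_x(P)\ge2$. Suppose that $C=\KK[x,y,z,t]/(t^\ell-P(x,y,z^k))$ is a domain, graded by \eqref{grading}. Let $A$ be the ring of invariants of a nontrivial homogeneous exponential map of $C$.
\begin{enumerate}
\item If one of $z,t$ is not in $A$, then it is a local slice and the other one is in $A$.
\item If $t\notin A$, then $A\subset\KK[x,y,z]$ and $y\notin A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $t\notin A$. A homogeneous element whose degree is not divisible by $\ell$ is a multiple of $t$. So all degrees that occur in $A$ are divisible by $\ell$, and $A\subset\KK[x,y,z]$. By \ref{E2}, no homogeneous local slice has degree divisible by $\ell$. Every homogeneous local slice is thus a multiple of $t$, and $t$ is a local slice by minimality.

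In the same way, if $z\notin A$, then $z$ is a local slice and no homogeneous local slice has degree divisible by $k$. As $k$ divides $\deg(t)$, this proves~(1).

Finally, suppose that $t\notin A$ and $y\in A$. Then $\KK[y,z]\subset A\subset\KK[x,y,z]$, and $A$ has transcendence degree $2$, so $A=\KK[y,z]$. By \ref{E2}, we get $x\in\KK(y,z,t)$. This is impossible, since $x$ has degree $\deg_x(P)\ge2$ over this field.
\end{proof}

\begin{proposition}\label{Prop:kinds}
If $X_F$ is not rigid, then $a\in\{b(r-1),c(r-1)\}$, and $X_F$ is isomorphic to a hypersurface \eqref{I} or \eqref{II}, possibly with other exponents $k,\ell$.
\end{proposition}
\begin{proof}
By \ref{E3}, $B$ has a nontrivial homogeneous exponential map. Let $A$ be its ring of invariants.

{\bf(A)} We show that $z$ and $t$ are not both in $A$. Otherwise, the fraction field $L$ of $A$ is algebraic over $\KK(z,t)$, and $y\notin A$. By \ref{E2}, $B$ lies in a polynomial ring $L[\sigma]$, which is integral over $L[y]$, hence over $\KK(z,t)[y]$. The minimal polynomial of $x$ over $\KK(y,z,t)$ then has its coefficients in $\KK(z,t)[y]$. By \eqref{lead}, this polynomial is $(F-t^\ell)/(\lambda_0y^m)$ with $m\ge1$, which contradicts \ref{K3}.

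By Lemma~\ref{Lem:sym}, we may thus assume that $t\notin A$.

{\bf(B)} We show that $m=1$, and that we may assume $F$ to be of degree one in $y$. By Lemma~\ref{Lem:key}, we have $z\in A\subset\KK[x,y,z]$, $y\notin A$, and $B_h=A_h[t]$ for some homogeneous $h\in A$. Keeping the degrees divisible by $\ell$ gives $\KK[x,y,z]_h=A_h[F]$. For $N$ large, the exponential map $F\mapsto F+h^NU$ over $A_h$ restricts to $\KK[x,y,z]$. It then extends to $E[x,y]$, where $E=\KK(z)$.

By the theorem of Rentschler, Miyanishi and Kojima, valid over any field \cite[Theorem~1.1]{Ku}, its ring of invariants is $E[\xi]$ for a variable $\xi$. As $F$ has degree one in $U$, it has degree one in $\eta$ whenever $E[x,y]=E[\xi,\eta]$. So, for an indeterminate $s$,
\[\dim_{E(s)}E(s)[x,y]/(\xi-s,F)=1.\]
Since $y\notin E[\xi]$, we have $\nu=\deg_x(\xi)\ge1$. By Lemma~\ref{Lem:var}, we may take $\xi$ monic in $x$. The above dimension is then the degree in $y$ of the resultant $\mathrm{Res}_x(F,\xi-s)$. By \eqref{lead}, the coefficient of $s^r$ in this resultant is $\pm(\lambda_0y^m)^\nu$. Hence $m=\nu=1$, and $a=c(r-1)$.

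The ring $E[\xi]$ now has a unique generator of the form $\xi=x+\sum_{i\ge1}q_iy^i$ with $q_i\in E$. This ring is stable under the action of $\KK^*$, so $\xi$ is homogeneous of the same degree as $x$. Each nonzero $q_i$ is then a scalar multiple of $z^j$, where $jb=(c+ia)k$. Here $j$ is a positive multiple of $k$, so $\xi\in x+yu\KK[y,u]$. Replacing $x$ by $\xi$ and taking $\eta=y$, we obtain
\[F=x+yH(x,u),\]
where $H$ is homogeneous of degree $c+a$ for the weights $c,b$.

{\bf(C)} The polynomial $x+H$ is a variable of $\KK[x,u]$, and involves $u$ since $r\ge2$. Its highest pure powers of $x$ and of $u$ both occur in $H$. Lemma~\ref{Lem:var} therefore leaves two possibilities, with $\lambda,\mu\in\KK^*$.

The first is $H=\lambda(x+\mu u^j)^r$ with $j\ge1$. Then $c=jb$, so $\gcd(kj,\ell)=1$. With $w=x+\mu u^j$, the equation reads $t^\ell=w-\mu z^{kj}+\lambda yw^r$. The second is $H=\lambda(x^d+\mu u)^e$ with $d\ge2$. Then $b=dc$, so $\gcd(k,d\ell)=1$. In both cases, coprimality allows us to absorb the constants by rescaling the coordinates. We obtain \eqref{I} and \eqref{II}, respectively.
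\end{proof}

Conversely, \eqref{I} and \eqref{II} are Koras-Russell threefolds in every characteristic. They are given by $F=x+y(x+u)^d$ and by $F=x+y(x^d+u)^e$.

\section{Forms of Koras-Russell threefolds}\label{Sec:Forms}

\subsection{Reduced form}

\begin{lemma}\label{Lem:q}
There is a unique $q\in u\KK(y)[u]$ such that $F$, written as a polynomial in $w=x+q$ and $u$ over $\KK(y)$, has degree less than $r$ in $u$. It belongs to $\KK[y^{\pm1},u]$, and is homogeneous of the same degree as $x$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{Lem:var} over $\KK(y)$. As long as $s=\deg_u(F)\ge r$, replacing $x$ by $x+\mu u^{s/r}$ lowers $s$. This gives existence. Once $s<r$, the polynomial $F$ is the sum of $\lambda_0y^mw^r$ and of terms of total degree less than $r$ in $w,u$. Adding to $w$ a polynomial in $u$ of degree $j\ge1$ then makes the degree in $u$ equal to $jr$. This gives uniqueness. By uniqueness, $\KK^*$ acts on $w$ with the same weight as on $x$, so the coefficients of $q$ are Laurent monomials in $y$.
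\end{proof}

\begin{definition}
We say that $F$ is \emph{in reduced form} if $q\in\KK[y^{-1},u]$.
\end{definition}

We reach a reduced form by adding to $x$ the terms of $q$ that contain a positive power of $y$. Let $\T=(\KK^*)^3$ act on polynomials by
\[(\eta,\zeta,\tau)\cdot F=\tau^{-\ell}F(\tau^\ell x,\eta y,\zeta^ku).\]

\begin{lemma}\label{Lem:diag}
Let $F$ be in reduced form and let $\gamma\in\Gamma$. The $\gamma$-semilinear automorphisms of $B$ that preserve each graded piece are given by
\[(x,y,z,t)\mapsto(\tau^\ell x,\eta y,\zeta z,\tau t),\qquad\text{where }(\eta,\zeta,\tau)\cdot{}^\gamma F=F.\]
\end{lemma}
\begin{proof}
Let $\psi$ be such an automorphism. The ideals $yB$, $zB$ and $tB$ are generated by the homogeneous elements whose degrees are negative, not divisible by $k$, and not divisible by $\ell$, respectively. As $B^*=\KK^*$, we get $\psi(y,z,t)=(\eta y,\zeta z,\tau t)$.

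Since $\psi$ preserves $\KK[x,y,u]$ and $\KK[y,u]$, we have $\psi(x)=\alpha x+q_1(y,u)$ with $\alpha\in\KK^*$. Reducing $\psi(F)=\tau^\ell F$ modulo $y$ shows that $\alpha=\tau^\ell$ and that $y$ divides $q_1$. Also $u$ divides $q_1$, which is homogeneous of positive degree. The uniqueness in Lemma~\ref{Lem:q} now gives $\psi(w)=\alpha w$. Hence $q_1=\alpha q-\psi(q)$ lies in $\KK[y^{-1},u]$, and is zero. The condition on $(\eta,\zeta,\tau)$ expresses that the equation of $X_F$ is preserved.
\end{proof}

\subsection{Threefolds of the third kind}
Let $\cL\subset\Z^3$ be the lattice generated by the vectors $(i,kj,\ell(h-1))$, where $x^hy^iu^j$ runs through the monomials of $F$. The stabiliser of $F$ in $\T$ is $D=\mathrm{Hom}(\Z^3/\cL,\KK^*)$. The lattice $\cL$ is orthogonal to $\deg(y,z,t)$. It contains $(m,0,\ell(r-1))$, and also a vector with $j>0$, since $F$ involves $u$. So it has rank two.

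\begin{proposition}\label{Prop:third}
Suppose that $X_F$ is rigid and that $F$ is in reduced form. Let $n$ be the largest integer invertible in $\kk$ that divides the order of the torsion subgroup of $\Z^3/\cL$.
\begin{enumerate}
\item $\Aut(X_F)=D\simeq\KK^*\times\mu_n$.
\item The $\kk$-forms of $X_F$ are the hypersurfaces $t^\ell=F'(x,y,z^k)$, where $F'\in\T\cdot F$ has coefficients in $\kk$. Two of them are isomorphic if and only if the polynomials are in the same orbit of $(\kk^*)^3$.
\item A $\kk$-form exists if and only if $X_F\simeq{}^\gamma X_F$ for all $\gamma\in\Gamma$. The isomorphism classes are then in bijection with $\kk^*/(\kk^*)^n$.
\end{enumerate}
\end{proposition}
\begin{proof}
We first show that every semilinear automorphism $\psi$ of $B$ preserves the graded pieces $B_i$. The spaces $\psi(B_i)$ form a second grading. By Lemmas~\ref{Lem:torus} and~\ref{Lem:diag}, the associated action of $\KK^*$ factors through $D$. As $\cL$ has rank two, the second grading is a rational multiple of the first. The factor is $\pm1$, because the degrees that occur generate the same subgroup of $\Z$. It is not $-1$: the elements of negative degree generate the ideal $(y)$, of height one, whereas those of positive degree generate $(x,z,t)$, of height two. So Lemma~\ref{Lem:diag} describes all semilinear automorphisms of $B$.

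(1) In particular $\Aut(X_F)=D$. This group is the product of a one-dimensional torus $D^0$ and of a finite group of order $n$. To see that $D/D^0$ is cyclic, we may work over the algebraic closure. Then $D/D^0$ is a quotient of the finite group $D_1=\{(1,\zeta,\tau)\in D\}$. It suffices to show that the character $\tau^\ell$ of $D_1$ has its kernel in $D^0$.

If $\tau^\ell=1$, then $(x,u)\mapsto(x,\zeta^ku)$ preserves the curve $\{F(x,1,u)=0\}\simeq\A^1$. If $\zeta^k\ne1$, its fixed scheme on this curve is given by $u=0$ and has length $r\ge2$, which is impossible for an automorphism of $\A^1$. So $\zeta^k=\tau^\ell=1$. As $\gcd(k,b\ell)=\gcd(\ell,ck)=1$, the element $(1,\zeta,\tau)$ is the action of a $k\ell$-th root of unity through \eqref{grading}, and lies in $D^0$.

(2) A semilinear action of $\Gamma$ on $B$ is given by a cocycle with values in $\T$. By Hilbert's Theorem~90, there is $(\eta,\zeta,\tau)\in\T$ such that $\tau^\ell x$, $\eta y$, $\zeta z$, $\tau t$ are invariant. The relation between these generators is given by some $F'\in\T\cdot F$ with coefficients in $\kk$. By~(1), an isomorphism between two such hypersurfaces is given by an element of $\T$, and it is defined over $\kk$ exactly when this element is in $(\kk^*)^3$.

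(3) The condition is clearly necessary. If it holds, the orbit $\T\cdot F$ is $\Gamma$-stable, by Lemma~\ref{Lem:diag}. By~(1), in a basis of $\Z^3$ adapted to $\cL$, we have $D=\KK^*\times\mu_n\times\{1\}$. The map $(\lambda_1,\lambda_2,\lambda_3)\mapsto(\lambda_2^n,\lambda_3)$ identifies $\T/D$ with $(\KK^*)^2$, compatibly with $\Gamma$. The orbit is a torsor under this group, so it has a fixed point by Hilbert's Theorem~90. The fixed points form a torsor under $(\kk^*)^2$, whose quotient by $(\kk^*)^3$ is in bijection with $\kk^*/(\kk^*)^n$.
\end{proof}

\begin{example}\label{Ex:h}
Let $k,\ell\ge2$ be coprime and let $h\in\KK[s]$ satisfy $h(0)=1$ and $\deg(h)\ge2$. Consider
\[Y_h=\{t^\ell=z^k+w\,h(wy)\}.\]
Setting $x=w+u$, we get a Koras-Russell threefold in reduced form, with $a=b=c=1$, $q=-u$ and $r=\deg(h)+1\ge3$. It is rigid by Proposition~\ref{Prop:kinds}. By Lemma~\ref{Lem:q}, an element of $\T$ sends the equation of $Y_h$ to that of $Y_{h'}$ if and only if $\zeta^k=\tau^\ell$ and $h'(s)=h(\tau^\ell\eta s)$. So $n$ is the number of $\mu\in\KK^*$ with $h(\mu s)=h(s)$. For $h=1+s^n$, with $n\ge2$ invertible in $\kk$, the forms are
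\[t^\ell=z^k+w+\lambda w^{n+1}y^n,\qquad\lambda\in\kk^*/(\kk^*)^n.\]
Over $\C$, the threefold $Y_h$ is one of the smooth contractible threefolds of Remark~\ref{Rem:classical} when $h$ has simple roots. For $h=1+s+\mathbf{i}s^2$, $h=1+s+s^2$ and $h=1+s^2$, it has zero, one and two real forms, respectively.
\end{example}

\subsection{Threefolds of the second kind}
Over $\C$, the automorphism group below is due to Petitjean \cite{Pe}, and the second half of our proof follows his. The group can be larger when the characteristic divides $\ell$.

\begin{proposition}\label{Prop:second}
Let $B$ be the coordinate ring of \eqref{II}. Put $H=x^d+z^k$, and let $\pi$ be the largest power of the characteristic dividing $\ell$, with $\pi=1$ in characteristic zero. Then $B$ is not rigid, and every nontrivial exponential map has ring of invariants $R=\KK[x,z]$. Moreover,
\[\Aut(B)\simeq H^{\lceil e/\pi\rceil}R\rtimes\KK^*,\]
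where $g\in H^{\lceil e/\pi\rceil}R$ acts by $(x,z,t)\mapsto(x,z,t+g)$. In particular, $H^1(\Aut(B))$ is trivial.
\end{proposition}
\begin{proof}
The map $t\mapsto t+H^eU$ extends to an exponential map of $B$ over $R$. The ring $B\subset\KK(x,z)[t]$ is a free $R$-module with basis $y^it^j$, where $i\ge0$ and $0\le j<\ell$. The degree in $t$ thus satisfies the hypothesis of \ref{E3}, with graded ring $C=\KK[x,y,z,t]/(t^\ell+yH^e)$. Each homogeneous element of $C$ of positive degree is a multiple of $y$ or of $t$, and $y$ divides $t^\ell$.

Suppose that a nontrivial exponential map of $B$ has an invariant outside $R$. By \ref{E3}, $C$ has a nontrivial exponential map that fixes $y$. Applying \ref{E3} again, we may assume it homogeneous for \eqref{grading}. By Lemma~\ref{Lem:key}(2), it fixes $t$, hence also $H$. It cannot fix $z$ as well, so $z$ is a local slice. Comparing degrees in $z$ in the equality $x^d=H-z^k$ shows that $d$ divides $k$, a contradiction. So each ring of invariants lies in $R$. It is algebraically closed of transcendence degree two, and therefore equals $R$.

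Every automorphism $\psi$ of $B$ thus preserves $R$. The fibres of $\Spec(B)\to\Spec(R)$ are geometrically integral exactly outside $\{H=0\}$. By Lemma~\ref{Lem:cusp}, we get $\psi(x,z)=(\alpha x,\beta z)$ with $\alpha^d=\beta^k$. The elements $\psi^{\pm1}(t)$ have degree one in $t$, so they lie in $R+Rt$. Hence $\psi(t)=\tau t+g$ with $\tau\in\KK^*$, $g\in R$. As $\psi$ preserves $H^eB\cap R[t]=(H^e,t^\ell+x)$, we have
\[(\tau t+g)^\ell+\alpha x\equiv\tau^\ell(t^\ell+x)\pmod{H^e}.\]
In particular, $g^\ell\equiv(\tau^\ell-\alpha)x\pmod H$. On the normalisation $\A^1$ of $\{H=0\}$, the function $x$ has degree $k$, which is not divisible by $\ell$. So $\alpha=\tau^\ell$, and $(\alpha,\beta,\tau)=(\lambda^{k\ell},\lambda^{d\ell},\lambda^k)$ for a unique $\lambda\in\KK^*$.

After composing with the action of $\lambda^{-1}$, the congruence reads $(t^\pi+g^\pi)^{\ell/\pi}\equiv t^\ell\pmod{H^e}$. It holds if and only if $H^e$ divides $g^\pi$. Conversely, every such $g$ defines an automorphism of $B$. The last assertion follows from Hilbert's Theorem~90, applied to both factors.
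\end{proof}

\subsection{Automorphisms of the three-space modulo $x^d$}
Fix $d,k,\ell$ as in \eqref{I} and put $f=z^k+t^\ell$. From now on, $p$ denotes the characteristic of $\kk$. For $n\ge0$, let $G_n$ be the group of $\KK[x]$-automorphisms of $\KK[x,z,t]$ that are congruent to the identity modulo $x^n$.

For a commutative ring $S$, let $\cZ_S$ be the $S$-module spanned by the differential forms $g^{N-1}\dd g$, where $g\in S[z,t]$, $N\ge1$ and $\dd$ is $S$-linear. It contains the exact forms and is stable under all $S$-endomorphisms of $S[z,t]$. It has the basis
\[\omega_{ij}=\frac{\dd(z^it^j)}{\gcd(i,j)},\qquad(i,j)\ne(0,0),\]
where the division is carried out over $\Z$. Indeed, each $\omega_{ij}$ equals $g^{N-1}\dd g$ for a monomial $g$. The $\omega_{ij}$ are a basis of the closed $1$-forms over $\Z$, and are part of a basis of all $1$-forms. Finally, if $g$ has indeterminate coefficients, then $g^{N-1}\dd g$ is closed, hence a combination of the $\omega_{ij}$, and we can specialise.

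Let $M_\kk\subset\cZ_\kk$ be the span of the forms $v^{N-1}\dd v$, where $v$ is a variable of $\kk[z,t]$. Let $J_\kk\subset\cZ_\kk$ be the subspace of forms whose two coefficients are divisible by $f^d$.

\begin{lemma}\label{Lem:span}
If $\kk$ is infinite, then $\cZ_\kk=M_\kk$. If $\kk$ is finite with more than $(d+1)k$ elements, then $\cZ_\kk=M_\kk+J_\kk$.
\end{lemma}
\begin{proof}
For $v=z+\lambda t^s$, the form $v^{N-1}\dd v$ is a polynomial in $\lambda$ of degree at most $N$. If $\kk$ has more than $N$ elements, all its coefficients lie in $M_\kk$.

Suppose that $\kk$ is infinite. Clearly $\omega_{i0},\omega_{0j}\in M_\kk$. For $i,j\ge1$, let $e$ be the largest power of $p$ dividing $\gcd(i,j)$, with $e=1$ if $p=0$. Take $N=i+e$ and $s=j/e$. The coefficient of $\lambda^e$, computed over $\Z$, is
\[\frac1N\binom Ne\dd(z^it^j)=\binom{N-1}{e-1}\frac{\gcd(i,j)}{e}\,\omega_{ij}.\]
As $e$ divides $N$, Lucas' theorem gives $\binom{N-1}{e-1}=1$ in $\kk$. So $\omega_{ij}\in M_\kk$.

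Suppose that $\kk$ is finite. Let $W\subset M_\kk+J_\kk$ be the span of the forms $g^{N-1}\dd g$, where $g$ is a variable or a multiple of $f^{d+1}$. The coefficient of $\lambda$ in $v^i\dd v$ is $\dd(z^it^s)$, so this form is in $W$ when $i<(d+1)k$. Division by $f^{d+1}$ with respect to $z$ then shows that $W$ contains all exact forms.

The Cartier operator $\mathsf C$ is an additive map on closed forms, whose kernel consists of the exact forms, and
\[\mathsf C(\mu^pg^{pN-1}\dd g)=\mu\,g^{N-1}\dd g.\]
Hence $W\subset\mathsf C(W)$. Moreover, $\mathsf C$ preserves $\cZ_\kk$, and each $\omega\in\cZ_\kk$ is killed by a power of $\mathsf C$. By induction on this power, we have $\mathsf C(\omega)\in W$, so $\mathsf C(\omega)=\mathsf C(\omega')$ with $\omega'\in W$. Then $\omega-\omega'$ is exact, and $\omega\in W$.
\end{proof}

Put $\Lambda=\KK[x]/(x^d)$ and $\theta=z\,\dd t$. For any ring $S$, the $S$-automorphisms $\psi$ of $S[z,t]$ with $\psi(\theta)-\theta\in\cZ_S$ form a group. For $1\le n\le d$, let $\cH_n$ be the group of such automorphisms of $\Lambda[z,t]$ that are congruent to the identity modulo $x^n$. If $n<d$ and $\psi\in\cH_n$ sends $(z,t)$ to $(z+x^ng_1,t+x^ng_2)$ modulo $x^{n+1}$, with $g_1,g_2\in\KK[z,t]$, we set
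\[\delta_n(\psi)=g_1\,\dd t-g_2\,\dd z.\]
The coefficient of $x^n$ in $\psi(\theta)-\theta$ is $\delta_n(\psi)+\dd(zg_2)$. So $\delta_n\colon\cH_n\to\cZ_\KK$ is a $\Gamma$-equivariant homomorphism, with kernel $\cH_{n+1}$.

\begin{lemma}\label{Lem:lift}
Let $1\le n<d$.
\begin{enumerate}
\item The image of $G_n$ under reduction modulo $x^d$ is $\cH_n$.
\item Every element of $M_\kk$ is the image by $\delta_n$ of the reduction of an element of $G_n^\Gamma$.
\item Every element of $J_\kk$ is the image by $\delta_n$ of an element of $\cH_n^\Gamma$ that is congruent to the identity modulo $f^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element $\psi\in G_n$ has Jacobian determinant $1$. By the Jung--van der Kulk theorem, it is a product over $\KK(x)$ of maps $(z+g(t),t)$ and $(z,t+g(z))$. These add $g(t)\dd t$ and $zg'(z)\dd z$ to $\theta$, so $\psi(\theta)-\theta\in\cZ_{\KK(x)}$. This form has coefficients in $\KK[x,z,t]$ and the $\omega_{ij}$ are part of a basis over $\Z$, so it lies in $\cZ_{\KK[x]}$. Hence $G_n$ maps into $\cH_n$.

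Let $v$ be a variable of $\kk[z,t]$. Choose $w$ with $\kk[z,t]=\kk[v,w]$ and $\dd v\wedge\dd w=\dd z\wedge\dd t$. For $\mu\in\kk$, the automorphism $(v,w)\mapsto(v,w-\mu x^nv^{N-1})$ belongs to $G_n^\Gamma$, and its image by $\delta_n$ is $\mu v^{N-1}\dd v$. This proves~(2). Applying (2) and Lemma~\ref{Lem:span} to the infinite field $\KK$, we see that $G_j\to\cH_j/\cH_{j+1}$ is surjective for $n\le j<d$. This proves~(1).

For~(3), we use the classical construction of a symplectic map from a generating function. Let $\omega=h_1\dd z+h_2\dd t\in J_\kk$. As $x$ is nilpotent, the equations
\[t=T+x^nh_1(z,T),\qquad Z=z+x^nh_2(z,T)\]
have a unique solution $(Z,T)$ in $\Lambda[z,t]$, and in each of its quotients. It defines an automorphism $\psi\colon(z,t)\mapsto(Z,T)$, congruent to the identity modulo $x^n$. By uniqueness, $\psi$ is $\Gamma$-invariant and congruent to the identity modulo $f^d$. We compute
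\[Z\,\dd T-z\,\dd t=\dd(zT-zt)+x^n\big(h_1(z,T)\dd z+h_2(z,T)\dd T\big)\in\cZ_\Lambda.\]
So $\psi\in\cH_n$, and $\delta_n(\psi)=\omega$.
\end{proof}

\begin{remark}
In characteristic zero, (1) is a case of the theorem of \cite{EMV} that automorphisms of Jacobian determinant $1$ lift. If $p>0$, it shows that the automorphism $(z+xz^pt^{p-1},t)$ modulo $x^2$ does not lift, although its Jacobian determinant is $1$.
\end{remark}

\subsection{Threefolds of the first kind}
Let $B$ be the coordinate ring of \eqref{I}. Put $R=\KK[x,z,t]$ and $I=x^dB\cap R=(x^d,x+f)$, so that $B=R[x^{-d}I]$. For $1\le n\le d$, the group $\cA_n=\{\psi\in G_n\mid\psi(I)=I\}$ acts on $B$, and $\cA_d=G_d$.

Over $\C$, the next lemma is due to \cite{DMP,MJ}. The first step of its proof is the argument of Makar-Limanov and Derksen, carried out in positive characteristic in \cite{Cr,Gu}.

\begin{lemma}\label{Lem:autI}
The invariants of all nontrivial exponential maps of $B$ generate $R$, and $\Aut(B)=\cA_1\rtimes\KK^*$.
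\end{lemma}
\begin{proof}
The maps $t\mapsto t+x^dU$ and $z\mapsto z+x^dU$ give exponential maps that fix $x,z$ and $x,t$, respectively. Consider the degree function $-\mathrm{ord}_x$ on $B\subset R_x$. The monomials $x^iy^j$ with $j=0$ or $i<d$ span $B$ over $\KK[z,t]$ and have distinct degrees. So \ref{E3} applies, with graded ring $C=\KK[x,y,z,t]/(x^dy+f)$, and the top part of an element outside $R$ is a multiple of $y$.

If such an element were invariant, two applications of \ref{E3} would give a nontrivial exponential map of $C$ that is homogeneous for \eqref{grading} and fixes $y$. By Lemma~\ref{Lem:key}(2), it would fix $t$, and by symmetry also $z$. This is impossible, as $y,z,t$ are algebraically independent. The first assertion follows.

Every automorphism $\psi$ of $B$ therefore preserves $R$. It preserves $xR$, the only prime of height one that is not in the image of $\Spec(B)$. So $\psi(x)=\alpha x$ and $\psi(I)=I$. Modulo $x$, it preserves $(f)$. By Lemma~\ref{Lem:cusp}, after composing with a unique element of $\KK^*$, it fixes $z$ and $t$ modulo $x$. As $k,\ell\ge2$, we then have
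\[\psi(x+f)-(x+f)=x(\alpha-1+g),\qquad g\in(x,z,t).\]
This element lies in $I$, so $\alpha-1+g\in(x^{d-1},x+f)\subset(x,z,t)$. Hence $\alpha=1$ and $\psi\in\cA_1$.
\end{proof}

\begin{proposition}\label{Prop:first}
If $\kk$ is infinite, or finite with more than $(d+1)k$ elements, then $H^1(\Aut(B))$ is trivial.
\end{proposition}
\begin{proof}
{\bf(A)} By Lemma~\ref{Lem:autI} and Hilbert's Theorem~90, it suffices to show that $H^1(\cA_1)$ is trivial. For $1\le n<d$, the map $\psi\mapsto(g_1,g_2)$ used to define $\delta_n$ embeds $\cA_n/\cA_{n+1}$ in $\KK[z,t]^2$. The image is stable under $\Gamma$. It is also stable under conjugation by $\lambda\in\KK^*$, which sends $(g_1,g_2)$ to
\[\big(\lambda^{nk\ell-\ell}g_1(\lambda^\ell z,\lambda^kt),\ \lambda^{nk\ell-k}g_2(\lambda^\ell z,\lambda^kt)\big).\]
All weights are positive, so $H^1(\cA_n/\cA_{n+1})$ is trivial by Lemma~\ref{Lem:add}. Every class in $H^1(\cA_1)$ is thus represented by a cocycle $\nu$ with values in $\cA_d=G_d$.

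{\bf(B)} Ghosh and Gupta \cite{GG} proved that separable $\A^2$-forms over a principal ideal domain are trivial. In particular, a $\kk[x]$-algebra that becomes a polynomial ring in two variables after a finite separable extension of $\kk$ is already one. This means that $H^1(G_0)$ is trivial. So $\nu_\gamma=g^{-1}\circ{}^\gamma g$ for some $g\in G_0$, whose reduction modulo $x^d$ is $\Gamma$-invariant. The reduction of $g$ modulo $x$ can be viewed as an element $g_0\in G_0^\Gamma$. Replacing $g$ by $g_0^{-1}\circ g$, we may assume that $g\in G_1$.

{\bf(C)} Suppose that $g\in G_n$ with $1\le n<d$, and that its reduction $\bar g$ modulo $x^d$ is $\Gamma$-invariant. Then $\delta_n(\bar g)\in\cZ_\kk$. By Lemma~\ref{Lem:span}, we have $-\delta_n(\bar g)=\omega_1+\omega_2$ with $\omega_1\in M_\kk$ and $\omega_2\in J_\kk$. Lemma~\ref{Lem:lift} provides $\psi_1,\psi_2\in G_n$ with $\delta_n(\bar\psi_i)=\omega_i$, such that $\psi_1$ and $\bar\psi_2$ are $\Gamma$-invariant and $\psi_2$ is congruent to the identity modulo $(x^d,f^d)$. This ideal is contained in $I$, so $\psi_2\in\cA_n$.

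The element $g'=\psi_1\circ g\circ\psi_2$ lies in $G_{n+1}$, and its reduction is $\Gamma$-invariant. The cocycle
\[g'^{-1}\circ{}^\gamma g'=\psi_2^{-1}\circ\nu_\gamma\circ{}^\gamma\psi_2\]
has the same class as $\nu$ in $H^1(\cA_1)$. Repeating this step, we reach the case where $g\in G_d\subset\cA_1$, and the class is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB} and Corollary~\ref{CorC}]
By Proposition~\ref{Prop:kinds}, $X$ is isomorphic to a hypersurface \eqref{I} or \eqref{II}, or is rigid. These cases exclude each other: in the first two, nontrivial exponential maps exist, and their invariants generate rings of dimension three and two, respectively. The assertions of the theorem are then Propositions~\ref{Prop:first}, \ref{Prop:second} and~\ref{Prop:third}.

The group $\R^*/(\R^*)^n$ has one element if $n$ is odd and two if $n$ is even, which gives the table. Example~\ref{Ex:h} shows that the three cases of the third kind occur.
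\end{proof}

\end{document}
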